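\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zb}{\bar z}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}

\title{Polynomial-time Importance Sampling for PERT Networks and\\ Stochastic Shortest Paths with Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give polynomial-time simulation algorithms for three rare event probabilities that depend on many independent random variables: 1) that a PERT project overruns its deadline, 2) that the optimum of a decomposable dynamic program exceeds a level, and 3) that the shortest path in an arbitrary directed or undirected network is no longer than a given bound. All three are \#P-hard to compute. Earlier relative error guarantees needed few paths, small integer weights on an acyclic structure, or edges that are merely present or absent. We allow arbitrary distributions. As in a method of Murthy, Juneja and Blanchet for heavy-tailed random walks, we decompose the event into geometric blocks and draw one variable at a time from a conditional tail. We do this at every node of the network, with blocks that are geometric in probability. The estimators are unbiased. After a randomized set-up, their relative variance is bounded by an absolute constant. The total cost is polynomial in the size of the network, the inverse accuracy and the logarithm of the inverse probability. For explicitly given discrete distributions this yields a fully polynomial randomized approximation scheme. The opposite tails have no such scheme unless $\mathrm{NP}=\mathrm{RP}$.
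\end{abstract}

\section{Introduction}

This paper shows how to estimate, to any relative accuracy and in polynomial time, the tail probabilities of optimal paths in random networks. Let $X_1,\ldots,X_m$ be independent random variables. Their laws may differ, may have atoms, and may be light-tailed or heavy-tailed. The quantities of interest are:
\begin{itemize}
\item[1)] Project overrun probabilities $\Pr\{T>b\}$, where $T$ is the length of the longest path in a directed acyclic graph whose arcs have durations $X_e$. This is the PERT model \cite{MRCF}.
\item[2)] More generally, the probabilities $\Pr\{T>b\}$, where $T$ is computed from the $X_i$ by maxima and sums, and the two terms of each sum involve disjoint sets of variables.
\item[3)] Shortest path probabilities $\Pr\{\mathrm{dist}(s,t)\le b\}$ in an arbitrary graph, directed or undirected, whose edges have independent lengths in $[0,\infty]$.
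\end{itemize}

The first and third problems date from the 1960s \cite{VS,Frank}. Exact computation is \#P-hard even for two-point distributions \cite{Hag,Val}. Naive simulation of a probability $z$ takes of order $1/z$ samples, which can be exponential in the size of the input. To our knowledge it has been open whether these probabilities can be approximated with small relative error in polynomial time. We prove that they can.

A related decomposition appears in the work of Murthy, Juneja and Blanchet \cite{MJB} on random walks with regularly varying increments. Instead of seeking one good change of measure, they cut the rare event into elementary pieces. A piece records which increment is responsible for the event and in which of a geometric sequence of blocks the event occurs. The dominant pieces are simulated by choosing an index at random and drawing that single increment from its conditional tail.

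A literal extension to networks would use one family of pieces for each path. There are exponentially many paths and they overlap, so the probabilities of the pieces may add up to an exponentially large multiple of $z$. We make our decomposition at each \emph{node}. The optimal value at a node is divided into blocks by its quantiles of order $1/2,1/4,1/8,\ldots$, and each block receives a bounded share of the simulation effort. Only about $\log_2(1/z)$ blocks are needed, since the residual beyond the last one can be treated as a single piece. Because the blocks are defined by probabilities, we need neither regular variation nor the exponential twisting used in \cite{MJB}.

The analysis rests on an exchange inequality. Suppose that the value $y$ at node $a$, together with the rest of the network, produces the rare event with probability $p$. Any larger value at $a$ would do as well. Hence $p\cdot\Pr\{T_a\ge y\}\le z$. This limits the influence of any one sample, however many paths pass through the node.

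The results are the following.
\begin{enumerate}
\item For problems 1) and 2) we construct an unbiased estimator in which every variable is drawn from fixed tail-conditioned laws. With suitable blocks its relative variance is at most $2$ and its expected cost is polynomial (Theorem~\ref{thm:prog}).
\item For problem 3), cycles destroy the independence on which that estimator relies. We obtain the same guarantees from a regenerative procedure that redraws one edge at a time (Theorem~\ref{thm:net}).
\item We show that both procedures can find their own blocks. The complete algorithms need no prior knowledge of $z$, and their cost is polynomial in the size of the model, $1/\epsilon$ and $\log(1/z)$ (Theorem~\ref{thm:main}). In particular all three problems have a fully polynomial randomized approximation scheme, or FPRAS (Corollary~\ref{cor:fpras}).
\item As a converse, the complementary probabilities are NP-hard to approximate within a factor of $2$ (Theorem~\ref{thm:hard}).
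\end{enumerate}

We now describe the closest earlier work. Classical bounds and Monte Carlo methods are surveyed in \cite{BCP}. Juneja, Karandikar and Shahabuddin \cite{JKS} give asymptotically efficient estimators for a fixed PERT network as $b\to\infty$. For a single path, Li and Shi \cite{LS} give a deterministic approximation scheme. It uses a geometric grid of quantiles, as do the schemes for counting knapsack solutions \cite{GKM}. A polynomial number of paths can be handled by the union estimator of Karp, Luby and Madras \cite{KLM}.

For exponentially many paths, the strongest results concern Boolean events. Arenas et al.\ \cite{ACJR} found an FPRAS for counting the words accepted by a nondeterministic automaton. It led to an FPRAS for two-terminal reliability in acyclic graphs \cite{ABGM,FG}, and Meel and de Colnet \cite{MdC} extended it to decomposable Boolean circuits. By storing the elapsed time in the state, these results give algorithms for problems 1) and 2) with small integer durations. They do not cover binary-encoded or continuous durations, because rounding can change a tail probability by an arbitrary factor. Recently Feng, Fu and Guo \cite{FFG} obtained an FPRAS for two-terminal reliability in general graphs. This is problem 3) with lengths in $\{0,\infty\}$. Lengths in $\{1,\infty\}$ already give the distance-constrained reachability problem \cite{JLDW}. The usual time-expanded graph does not reduce that problem to reliability, since the copies of an edge are dependent.

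Several of our tools are borrowed. Propagating samples through a circuit by products, filtering and subsampling is the method of \cite{MdC}. Markov chains weighted by learned reciprocal probabilities go back to \cite{JSV}. We understand this to be the approach of \cite{FFG} as well, and claim no priority for the $\{0,\infty\}$ case of Section~\ref{sec:net}. We also use regeneration at an easily sampled law \cite{GT}, single-coordinate updates for rare events \cite{GH}, interpolation along a decision tree \cite{OSSS}, and level-by-level estimation of quantiles \cite{AB}. What we add is the treatment of real thresholds and arbitrary laws in these structures, with exact unbiasedness and distribution-free variance bounds.

Section~\ref{sec:prelim} fixes the computational model and introduces the blocks. Sections~\ref{sec:prog} and~\ref{sec:net} present the two estimators, and Section~\ref{sec:full} the complete algorithm and the converse. The theorems are proved in Section~\ref{sec:proofs}. Examples and concluding remarks follow, and four supporting lemmas are proved in the appendix.

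\section{Preliminary Background}\label{sec:prelim}

Write $X=(X_1,\ldots,X_m)$. For $U\subseteq\{1,\ldots,m\}$, let $P_U$ be the law of $X_U=(X_i:i\in U)$. Each model below comes with $J$ functions $T_a$ of $X$, one for each node $a$, with values in $[-\infty,\infty)$. We abbreviate $T_a(X)$ to $T_a$ inside probabilities and expectations. A \emph{tail set} is a set $I$ of the form $(b,\infty)$ with $b\ge-\infty$, or $[b,\infty)$ with $b$ real. The goal is to estimate $\Pr\{T_o\in I\}$ for a given node $o$ and tail set $I$.

\subsection{Cost and efficiency}

For general distributions we charge unit cost for an arithmetic operation or comparison, for evaluating a one-dimensional tail probability, and for drawing one variable from its law or from its law conditioned on a tail. A uniform variable has unit cost, and a Poisson variable of mean $\lambda$ has cost $O(1+\lambda)$.

When the distributions are finite lists of rational values and probabilities, we count bit operations instead. An FPRAS is then an algorithm that runs in time polynomial in the input length and $1/\epsilon$, and returns $\hat z$ with $|\hat z-z|\le\epsilon z$ with probability at least $3/4$. The median of $O(\log(1/\delta))$ repetitions raises this probability to $1-\delta$.

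\subsection{Two standard facts}

\emph{Poisson sums.} If $\Pi$ is a Poisson point process with finite intensity measure $\nu$ and $f$ is bounded, then $\sum_{x\in\Pi}f(x)$ has mean $\int f\,d\nu$ and variance $\int f^2\,d\nu$. Points are counted with multiplicity.

\emph{Harris's inequality} \cite{Harris}. If two events are both increasing in each coordinate of a vector of independent, extended real random variables, then the probability of their intersection is at least the product of their probabilities.

\subsection{Geometric blocks}

A \emph{system of thresholds of depth} $L\ge0$ is a collection of numbers $r_{a,k}\in[-\infty,\infty)$, one for each node $a$ and each $1\le k\le L$. It is \emph{admissible} if, for all $a$ and $k$,
\begin{equation}\label{eq:adm}
\Pr\{T_a>r_{a,k}\}\le 2^{-k+1}\qquad\text{and}\qquad \Pr\{T_a\ge r_{a,k}\}\ge 2^{-k-1}.
\end{equation}
Using one strict and one weak inequality allows for atoms. Define
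\begin{equation}\label{eq:g}
g_a(y):=1+\sum_{k=1}^L2^k\,\one\{y>r_{a,k}\}.
\end{equation}
This function is nondecreasing and bounded. It is the factor by which the value $y$ at node $a$ will be oversampled. For $z\ge0$ put
\[
\zb:=\max\{z,2^{-L}\}.
\]
Admissibility enters the analysis of the estimators only through the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:blocks}
Let the thresholds be admissible.
\begin{enumerate}
\item[(a)] $\E\,g_a(T_a)\le 1+2L$ for every node $a$.
\item[(b)] Let $C$ be a nonempty set of nodes, let $y_c\in[-\infty,\infty)$ for $c\in C$, and let $p\in[0,1]$. If $p\prod_{c\in C}\Pr\{T_c\ge y_c\}\le z$, then $p\le\zb\prod_{c\in C}4g_c(y_c)$.
\end{enumerate}
\end{lemma}

Both of our estimators meet the following specification.

\begin{definition}\label{def:sampler}
Let $c(\cdot)$ be nondecreasing. A \emph{block sampler of cost} $c(\cdot)$ takes a system of thresholds of depth $L$ and returns, for every node $a$, a random measure $\mu_a$ with finitely many atoms. For every $a$ and every tail set $I$, with $z=\Pr\{T_a\in I\}$, we require that:
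\begin{enumerate}
\item[(i)] $\E\,\mu_a(I)=z$, whatever the thresholds;
\item[(ii)] if the thresholds are admissible, then $\Var\mu_a(I)\le z\zb$, and a run has expected cost at most $c(L)$.
\end{enumerate}
\end{definition}

Once $2^{-L}\le2z$, property (ii) gives $\Var\mu_a(I)\le2z^2$. This is strong efficiency, with a constant that depends on nothing in the model.

\section{Simulation of $\{T>b\}$ in Acyclic Models}\label{sec:prog}

A \emph{program} is a list of nodes $a=1,\ldots,J$. Node $a$ has a nonempty \emph{scope} $U_a\subseteq\{1,\ldots,m\}$, and $T_a(x)$ depends only on $x_{U_a}$. There are three kinds of node.
\begin{itemize}
\item An \emph{input node} has $U_a=\{i\}$ and $T_a(x)=\varphi_a(x_i)$ for a measurable function $\varphi_a$. Usually $\varphi_a(x_i)=\pm x_i$. Evaluating $\varphi_a$ has unit cost, and the tails in our cost model are the events $\{\varphi_a(X_i)>r\}$.
\item A \emph{sum node} has two children $a',a''<a$, with $T_a=T_{a'}+T_{a''}$.
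\item A \emph{max node} has two children $a',a''<a$, with $T_a=\max\{T_{a'},T_{a''}\}$. We say that $a'$ \emph{wins} at $x$ if $T_{a'}(x)\ge T_{a''}(x)$, and that $a''$ wins otherwise.
\end{itemize}
In the last two cases $U_a=U_{a'}\cup U_{a''}$. A node may be a child of many others. Constants are represented by degenerate variables.

\begin{assumption}\label{as:dec}
The two children of every sum node have disjoint scopes.
\end{assumption}

No condition is placed on max nodes, so the competing alternatives may share variables in any way.

A PERT network with $m$ arcs and final vertex $t$ is a program with $J=O(m)$. Indeed, the longest path lengths to $t$ satisfy $T_t=0$ and
\[
T_v=\max_{e=(v,u)}\,(X_e+T_u),
\]
and by acyclicity $T_u$ does not involve the arc $(v,u)$.

\subsection{The estimator}

Put $N:=8J$ and $\gamma_a(x):=Ng_a(T_a(x))$. We process the nodes in order. For each we build a finite weighted sample $M_a$ of values of $x_{U_a}$, viewed as a measure. First define
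\[
R_a:=\begin{cases}
P_{U_a}&\text{at an input node},\\[2pt]
M_{a'}\otimes M_{a''}&\text{at a sum node},\\[2pt]
\displaystyle\sum_{d\in\{a',a''\}}\one\{d\text{ wins}\}\,\big(M_d\otimes P_{U_a\setminus U_d}\big)&\text{at a max node}.
\end{cases}
\]
Then, using fresh randomness, generate a Poisson process $\Pi_a$ with intensity $\gamma_a(x)R_a(dx)$, and set
\[
M_a:=\sum_{x\in\Pi_a}\frac{\delta_x}{\gamma_a(x)},\qquad \mu_a(I):=M_a\{x:T_a(x)\in I\}.
\]

\subsection{Generating the samples}\label{sec:gen}

The process $\Pi_a$ can be generated exactly as follows.
\begin{enumerate}
\item \emph{Input node.} Draw a Poisson$(N)$ number of values from the law of $X_i$. For each $1\le k\le L$, draw a further Poisson$(N2^k\Pr\{T_a>r_{a,k}\})$ number of values from the law of $X_i$ conditioned on $T_a>r_{a,k}$.
\item \emph{Sum node.} For each $x'\in\Pi_{a'}$ and $x''\in\Pi_{a''}$, make a Poisson number of copies of $(x',x'')$, with mean $\gamma_a(x',x'')/(\gamma_{a'}(x')\gamma_{a''}(x''))$.
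\item \emph{Max node.} For each child $d$ and each $y\in\Pi_d$, make a Poisson number of copies of $y$, with mean $Ng_a(T_d(y))/\gamma_d(y)$. Complete each copy with an independent draw from $P_{U_a\setminus U_d}$. Keep it if $d$ wins.
\end{enumerate}
The third rule gives the right intensity because $T_a=T_d$ wherever $d$ wins.

\begin{theorem}\label{thm:prog}
Under Assumption~\ref{as:dec}, this procedure is a block sampler of cost $O(J^3(L+1)^3)$.
\end{theorem}

\begin{remark}
As in \cite{MJB}, the laws from which the variables are drawn are fixed before the run starts. The sampled values affect only which combinations are kept, and with what weights.
\end{remark}

\section{Simulation Methodology for Networks with Cycles}\label{sec:net}

Let $(V,E)$ be a graph with $n\ge2$ vertices, $m$ edges, no loops and no isolated vertices. Each edge is directed or undirected, and has weight $X_e\in[-\infty,\infty)$. An undirected edge has the same weight in both directions.

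\begin{assumption}\label{as:cyc}
If both ends of $e$ lie in the same strongly connected component of the graph, then $X_e\le0$.
\end{assumption}

We consider only weight vectors $x$ that satisfy this constraint. For $F\subseteq E$, let $W_F(u,v;x)$ be the largest weight of a walk from $u$ to $v$ that uses only edges of $F$. The empty walk has weight $0$, and $W_F=-\infty$ if there is no walk. Closed walks have nonpositive weight, so a finite maximum is attained by a simple path. Fix $t\in V$. The nodes are now the vertices, so $J=n$, and
\[
T_v(x):=W_E(v,t;x).
\]
If $-X_e$ is the length of $e$, then $\Pr\{\mathrm{dist}(s,t)\le b\}=\Pr\{T_s\ge-b\}$.

The value $T_u$ may now depend on an edge that leads to $u$, so the product step of Section~\ref{sec:prog} is not available. We keep one complete weight vector and change it an edge at a time. Define
\[
g(x):=\sum_{v\in V}g_v(T_v(x)),\qquad h(x):=1+g(x).
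\]

\subsection{Redrawing one edge}\label{sec:redraw}

Fix an edge $e$ and all the other weights. Then $T_v=\max\{\alpha_v,\beta_v+x_e\}$, where
\[
\alpha_v:=W_{E\setminus e}(v,t;x),\qquad \beta_v:=\max_{(w,u)}\big[W_{E\setminus e}(v,w;x)+W_{E\setminus e}(u,t;x)\big],
\]
and $(w,u)$ ranges over the permitted directions of $e$. For $k\ge1$, let $B_{v,k}$ be the set of values of $x_e$ for which $T_v>r_{v,k}$. This set is everything if $\alpha_v>r_{v,k}$. Otherwise it is empty if $\beta_v=-\infty$, and equals $\{x_e>r_{v,k}-\beta_v\}$ if $\beta_v$ is finite. Let $B_{v,0}$ be everything. To \emph{redraw} $e$:
\begin{enumerate}
\item Choose $(v,k)\in V\times\{0,\ldots,L\}$ with probability proportional to $2^k\Pr\{X_e\in B_{v,k}\}$.
\item Replace $x_e$ by a draw from the law of $X_e$ conditioned on $B_{v,k}$.
\end{enumerate}
This has the same form as the step that forces a big jump in \cite{MJB}. By \eqref{eq:g}, the new weight has density proportional to $g$ with respect to the law of $X_e$.

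\subsection{The estimator}

A \emph{tour} is a finite sequence $Y_0,\ldots,Y_\tau$ of weight vectors, generated as follows.
\begin{enumerate}
\item Draw $Y_0$ from the law of $X$.
\item Given $Y_i$, stop with probability $1/h(Y_i)$. Otherwise choose an edge uniformly at random and redraw it to obtain $Y_{i+1}$.
\end{enumerate}
Run $34m^2$ independent tours. Let $M$ be the average over these tours of the measures
\[
\sum_{i=0}^{\tau}\frac{\delta_{Y_i}}{h(Y_i)},
\]
and set $\mu_v(I):=M\{x:T_v(x)\in I\}$. No burn-in period or normalizing constant is needed.

\begin{theorem}\label{thm:net}
Under Assumption~\ref{as:cyc}, this procedure is a block sampler of cost $O(nm^3(L+1)^2\log n)$.
\end{theorem}

\section{Selection of the Blocks and the Complete Algorithm}\label{sec:full}

It remains to find admissible thresholds. A sampler of depth $k-1$ is accurate at probabilities of order $2^{-k}$, so it can locate the thresholds of level $k$. Given the target node $o$ and tail set $I$, start from depth $0$, which needs no thresholds. For $k=1,2,\ldots$ do the following.
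\begin{enumerate}
\item Average $32$ independent runs of the sampler of depth $k-1$ to get measures $\hat\mu_a$. For each node $a$ compute
\[
\hat r_a:=\sup\{r\in\mathbb R:\hat\mu_a([r,\infty))\ge2^{-k}\},\qquad\sup\emptyset:=-\infty.
\]
\item Perform Step 1 independently $\ell_k$ times, where $\ell_k$ is the least odd integer that is at least $8\ln(12Jk(k+1))$. Let $r_{a,k}$ be the median of the values $\hat r_a$ obtained.
\item If $r_{o,k}\notin I$, continue with $k+1$. Otherwise put $L=k$, and return the average $\hat z$ of $\mu_o(I)$ over $\lceil24/\epsilon^2\rceil$ new runs of depth $L$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $z=\Pr\{T_o\in I\}>0$, $\Lambda:=2+\log_2(1/z)$ and $\epsilon\in(0,1)$. With probability at least $3/4$, the algorithm returns $\hat z$ with $|\hat z-z|\le\epsilon z$, at a total cost of
\begin{align*}
&O\big(J^3\Lambda^3\,[\Lambda\log(J\Lambda)+\epsilon^{-2}]\big)&&\text{for programs satisfying Assumption~\ref{as:dec}},\\
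&O\big(nm^3\Lambda^2\log n\,[\Lambda\log(n\Lambda)+\epsilon^{-2}]\big)&&\text{for networks satisfying Assumption~\ref{as:cyc}}.
\end{align*}
The implied constants are absolute.
\end{theorem}

\begin{corollary}\label{cor:fpras}
Suppose that the distributions and the functions $\varphi_a$ are given as finite tables, and that all finite values, all probabilities and $b$ are rationals written in binary. Then each of the problems 1), 2) and 3) has an FPRAS.
\end{corollary}

\begin{remark}
The algorithm also shows how the rare event occurs. Condition on admissible thresholds. Let $\hat M$ be the average of the measures $M_o$ (or $M$) in the final step, and let $A=\{x:T_o(x)\in I\}$. Draw a point from $\rho:=\hat M(\cdot\cap A)/\hat M(A)$, with $\rho$ arbitrary if $\hat M(A)=0$. The proofs below show that $\E\hat M$ is the law of the variables, so $\Pr(B\mid A)=\E[\rho(B)\hat z]/z$ for every measurable $B$. The law of the drawn point is therefore within total variation distance $\E|1-\hat z/z|\le\epsilon$ of the conditional law given $A$.
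\end{remark}

Relative accuracy for $z$ gives no relative accuracy for $1-z$ when $z$ is close to one. One may ask whether some other method could estimate a small probability of finishing on time. The next result rules this out. It is a probabilistic form of the known hardness of the discrete time--cost tradeoff problem \cite{DDGW}.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm approximates $\Pr\{T\le b\}$ within a factor of $2$ for PERT networks. This holds even if every path has three arcs and every duration takes at most two values. The same is true of $\Pr\{\mathrm{dist}(s,t)>b\}$.
\end{theorem}

\section{Proofs of Key Theorems}\label{sec:proofs}

\subsection{Programs}

Say that $c$ \emph{feeds} $a$ if $c=a$ or $c$ feeds a child of $a$. In that case $c\le a$ and $U_c\subseteq U_a$. The measures $M_a$ and $R_a$ depend only on the randomness used at nodes that feed $a$. Since scopes are nonempty, no node feeds two nodes with disjoint scopes. Hence the pairs $(M_c,R_c)$ are independent as $c$ ranges over nodes with pairwise disjoint scopes.

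Let $\Delta_a:=M_a-R_a$ be the sampling error introduced at $a$. For bounded $\psi$, the formula for Poisson sums gives
\begin{equation}\label{eq:noise}
\E\Big[\int\psi\,d\Delta_a\Bigm|R_a\Big]=0,\qquad
\E\Big[\Big(\int\psi\,d\Delta_a\Big)^2\Bigm|R_a\Big]=\int\frac{\psi^2}{\gamma_a}\,dR_a.
\end{equation}
Induction on $a$ now shows that the total masses of $M_a$ and $R_a$ have finite second moments, and that
\begin{equation}\label{eq:unb}
\E M_a=\E R_a=P_{U_a}.
\end{equation}
At a sum node this uses the independence of $M_{a'}$ and $M_{a''}$. At a max node it uses the fact that exactly one child wins.

Define the set of nodes $\tree_a(x)$ by starting at $a$, passing to both children of each sum node, and passing to the winning child of each max node. By Assumption~\ref{as:dec}, nodes on different branches have disjoint scopes. Thus $\tree_a(x)$ is a tree with at most $J$ nodes. In a PERT network it traces a critical path.

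Let $\mathcal C_a$ be the family of all sets $C$ of nodes that feed $a$ and have pairwise disjoint scopes, including the empty set. Put $U_C:=\bigcup_{c\in C}U_c$. The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:expand}
For every node $a$,
\[
M_a(dx)=\sum_{C\in\mathcal C_a}\one\{C\subseteq\tree_a(x)\}\,\Big(\bigotimes_{c\in C}\Delta_c\otimes P_{U_a\setminus U_C}\Big)(dx).
\]
\end{lemma}

\begin{lemma}\label{lem:exchange}
Let $I$ be a tail set, $z=\Pr\{T_a\in I\}$ and $C\in\mathcal C_a$. For a value $y$ of $x_{U_C}$, define
\[
\psi_C(y):=P_{U_a\setminus U_C}\{w:\ T_a(y,w)\in I,\ C\subseteq\tree_a(y,w)\}.
\]
Then $\psi_C(y)\prod_{c\in C}\Pr\{T_c\ge T_c(y)\}\le z$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:prog}.}
Unbiasedness follows from \eqref{eq:unb}. Assume from now on that the thresholds are admissible.

1. \emph{Variance.} By Lemma~\ref{lem:expand},
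\[
\mu_a(I)=\sum_{C\in\mathcal C_a}Z_C,\qquad Z_C:=\int\psi_C\,d\bigotimes_{c\in C}\Delta_c,\qquad Z_\emptyset=z.
\]
Let $C\ne\emptyset$. The errors $\Delta_c$, $c\in C$, are independent. Applying \eqref{eq:noise} and \eqref{eq:unb} to one of them at a time gives
\[
\E Z_C^2=\int\frac{\psi_C(y)^2}{\prod_{c\in C}Ng_c(T_c(y))}\,P_{U_C}(dy).
\]
Lemmas~\ref{lem:exchange} and~\ref{lem:blocks}(b) give $\psi_C(y)\le\zb\prod_{c\in C}4g_c(T_c(y))$. We use this on one of the two factors $\psi_C$ and obtain
\begin{equation}\label{eq:ZC}
\E Z_C^2\le\zb\,(4/N)^{|C|}\;\Pr\{T_a\in I,\ C\subseteq\tree_a(X)\}.
\end{equation}

Next we show that $\E[Z_CZ_{C'}]=0$ when $C\ne C'$. Let $c$ be the largest node in the symmetric difference, say $c\in C$. Then $c$ feeds no other node $d\in C\cup C'$. Indeed, if $d$ is in the symmetric difference then $d<c$, and if $d\in C\cap C'$ then $U_d\cap U_c=\emptyset$. Condition on the randomness used at all nodes other than $c$. This fixes $R_c$ and $Z_{C'}$, and makes $Z_C$ the integral of a fixed bounded function against $\Delta_c$. That integral has conditional mean zero, which proves the claim.

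Summing \eqref{eq:ZC} and using $|\tree_a(X)|\le J$, we get
\[
\Var\mu_a(I)=\sum_{C\ne\emptyset}\E Z_C^2\le z\zb\,\big[(1+4/N)^J-1\big]\le z\zb\,(e^{1/2}-1)\le z\zb.
\]

2. \emph{Expected cost.} By \eqref{eq:unb} and Lemma~\ref{lem:blocks}(a), $\E|\Pi_a|=N\,\E g_a(T_a)\le N(1+2L)$. By independence, a sum node examines at most $N^2(1+2L)^2$ pairs in expectation. At a max node, the expected number of copies made from the child $d$ is
\[
N\,\E g_a(T_d)\le N\,\E g_a(T_a)\le N(1+2L),
\]
because $g_a$ is nondecreasing. Evaluating $g_a$ costs $O(L+1)$. Writing, completing and testing a copy costs $O(J)$. Since $N=8J$, each node has expected cost $O(J^2(L+1)^3)$. \hfill$\Box$

\subsection{Networks with cycles}

Fix a vertex $s$ and a tail set $I$. Put $A:=\{x:T_s(x)\in I\}$ and $z:=\Pr\{X\in A\}$.

For the analysis only, we reveal the coordinates of $X$ in an order similar to that of Dijkstra's algorithm. Give the strongly connected components distinct numbers in topological order. Let $\kappa(v)$ be the number of the component of $v$, so that $\kappa$ never decreases along a walk. Put $F_0:=\emptyset$. Given the set $F_i$ of revealed edges, consider all pairs $(e,w)$ such that $e\notin F_i$ and $e$ may be traversed starting from $w$. Among the pairs with smallest $\kappa(w)$, select one with largest $W_{F_i}(s,w;X)$, breaking ties in a fixed order. Reveal $X_e$ and put $F_{i+1}:=F_i\cup\{e\}$.

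Let $\mathcal H_i$ be the $\sigma$-field generated by the first $i$ revealed edges and their weights. Note that $F_{i+1}$ is $\mathcal H_i$-measurable. Let $X'$ be an independent copy of $X$. Let $\xi_i$ agree with $X'$ on $F_i$ and with $X$ elsewhere, so that $\xi_0=X$ and $\xi_m=X'$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:explore}
\begin{enumerate}
\item[(a)] If $\sigma\in\{0,\ldots,m\}$ is a stopping time for $(\mathcal H_i)$, then $\xi_\sigma$ has the law of $X$ and is independent of $\mathcal H_\sigma$.
\item[(b)] For every $i$ there is a vertex $u$ with $W_{F_i}(s,u;X)+T_u(\xi_i)\ge T_s(X)$.
\end{enumerate}
\end{lemma}

It shows that the weight $g$ controls every stage of the passage from $X$ to $X'$.

\begin{lemma}\label{lem:density}
If the thresholds are admissible, then for every such stopping time $\sigma$,
\[
\Pr\{X\in A\mid\xi_\sigma\}\le4\zb\,g(\xi_\sigma).
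\]
\end{lemma}

\begin{proof}
Let $H_u(y):=\Pr\{W_E(s,u;X)+y\in I\}$. By Lemma~\ref{lem:explore}(b), the event $X\in A$ implies that $W_{F_\sigma}(s,u;X)+T_u(\xi_\sigma)\in I$ for some $u$. The variable $W_{F_\sigma}(s,u;X)$ is $\mathcal H_\sigma$-measurable, hence independent of $\xi_\sigma$, and it is at most $W_E(s,u;X)$. Therefore
\[
\Pr\{X\in A\mid\xi_\sigma\}\le\sum_{u\in V}H_u(T_u(\xi_\sigma)).
\]
For fixed $y$, the events $\{W_E(s,u;X)+y\in I\}$ and $\{T_u(X)\ge y\}$ are increasing. Together they imply $X\in A$, by concatenating two walks. Harris's inequality gives $H_u(y)\Pr\{T_u\ge y\}\le z$. By Lemma~\ref{lem:blocks}(b), $H_u(y)\le4\zb g_u(y)$. Summing over $u$ finishes the proof.
\end{proof}

Let $K_e$ be the transition operator for redrawing $e$. Writing $x^{e,y}$ for $x$ with coordinate $e$ replaced by $y$,
\[
K_ef(x)=\frac{\E[(gf)(x^{e,X_e})]}{\E[g(x^{e,X_e})]}.
\]
This is the orthogonal projection, for the inner product $\E[gf_1f_2]$, onto the functions that do not depend on $x_e$. Here and below, a function inside $\E$ with no argument is evaluated at $X$. One step of a tour has the substochastic operator
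\[
Qf:=\frac gh\cdot\frac1m\sum_{e}K_ef.
\]
It is symmetric for the inner product $\langle f_1,f_2\rangle:=\E[hf_1f_2]$. Put $f_e:=f-K_ef$. Since $h=1+g$ and each $K_e$ is a projection,
\begin{equation}\label{eq:dir}
\D(f):=\langle f,f-Qf\rangle=\E[f^2]+\frac1m\sum_e\E[gf_e^2].
\end{equation}

\begin{lemma}\label{lem:energy}
If the thresholds are admissible, then $\big(\E[\one_Af]\big)^2\le17m^2z\zb\,\D(f)$ for every bounded $f$.
\end{lemma}

\begin{proof}
Let $\sigma_e$ be the first $i$ with $e\in F_i$. Both $\sigma_e$ and $\sigma_e-1$ are stopping times. The vectors $\xi_{\sigma_e-1}$ and $\xi_{\sigma_e}$ differ only in coordinate $e$, so $K_ef$ takes the same value at both. Telescoping gives
\[
f(X)=f(X')+\sum_e\big[f_e(\xi_{\sigma_e-1})-f_e(\xi_{\sigma_e})\big].
\]
For $\sigma\in\{\sigma_e-1,\sigma_e\}$, the Cauchy--Schwarz inequality and Lemmas~\ref{lem:density} and~\ref{lem:explore}(a) give
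\[
\big(\E[\one_A(X)f_e(\xi_\sigma)]\big)^2\le z\,\E[\one_A(X)f_e(\xi_\sigma)^2]\le4z\zb\,\E[gf_e^2].
\]
Also $\E[\one_A(X)f(X')]=z\,\E[f]$. Hence
\begin{align*}
|\E[\one_Af]|&\le z\sqrt{\E[f^2]}+4\sqrt{z\zb}\sum_e\sqrt{\E[gf_e^2]}\\
&\le z\sqrt{\E[f^2]}+4m\sqrt{z\zb}\,\Big(\frac1m\sum_e\E[gf_e^2]\Big)^{1/2}.
\end{align*}
By Cauchy--Schwarz and \eqref{eq:dir}, the square of the last expression is at most $(z^2+16m^2z\zb)\D(f)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:net}.}
1. \emph{Unbiasedness.} As $h$ is bounded, $Q$ has norm at most $1-1/\sup h<1$ on bounded functions with the supremum norm. So $\Gamma:=\sum_{i\ge0}Q^i$ is well defined, symmetric, and inverse to $\mathrm{Id}-Q$. From $1-Q1=1/h$ we get $\Gamma(1/h)=1$. Thus, for bounded $\phi$,
\begin{equation}\label{eq:kac}
\E\sum_{i=0}^\tau\phi(Y_i)=\E[\Gamma\phi]=\langle1/h,\Gamma\phi\rangle=\langle1,\phi\rangle=\E[h\phi].
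\end{equation}
It follows that $\E M$ is the law of $X$, and in particular $\E\mu_s(I)=z$. Assume from now on that the thresholds are admissible.

2. \emph{Variance.} Let $\phi:=\one_A/h$ and $f:=\Gamma\phi$. One tour contributes $Z:=\sum_i\phi(Y_i)$, and $Z^2\le2\sum_i\phi(Y_i)\sum_{j\ge i}\phi(Y_j)$. By the Markov property and \eqref{eq:kac},
\[
\E Z^2\le2\,\E\sum_{i=0}^\tau(\phi f)(Y_i)=2\,\E[\one_Af].
\]
Since $f-Qf=\phi$, we have $\D(f)=\langle f,\phi\rangle=\E[\one_Af]$. Lemma~\ref{lem:energy} therefore gives $\E[\one_Af]\le17m^2z\zb$, and so $\E Z^2\le34m^2z\zb$. The average of $34m^2$ independent tours has variance at most $z\zb$.

3. \emph{Expected cost.} By \eqref{eq:kac} and Lemma~\ref{lem:blocks}(a), a tour visits $\E[h]\le1+n(1+2L)$ states on average. Each state needs $O(1)$ computations of best paths from all vertices to a single vertex. One such computation costs $O(m\log n)$, by running Dijkstra's algorithm on the components in reverse topological order. The remaining work for a state is $O(n(L+1))$. As $n\le2m$, the stated bound follows. \hfill$\Box$

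\subsection{The complete algorithm and the converse}

\paragraph{Proof of Theorem~\ref{thm:main}.}
1. \emph{One level.} Suppose that the thresholds of levels below $k$ are admissible, and fix a node $a$. For $p\in(0,1]$, let $q(p):=\sup\{r\in\mathbb R:\Pr\{T_a\ge r\}\ge p\}$. Then
\[
\Pr\{T_a>q(p)\}\le p\le\Pr\{T_a\ge q(p)\}.
\]
Put $q_-:=q(2^{-k+1})$ and $q_+:=q(2^{-k-1})$. Every number in $[q_-,q_+]$ satisfies \eqref{eq:adm}.

If $\hat r_a>q_+$, then $\hat\mu_a((q_+,\infty))\ge2^{-k}$. This variable has mean at most $2^{-k-1}$. By Definition~\ref{def:sampler} at depth $k-1$, its variance is at most $2^{-k-1}2^{-k+1}/32$. Chebyshev's inequality gives $\Pr\{\hat r_a>q_+\}\le1/8$.

If $\hat r_a<q_-$, then $q_-$ is finite and $\hat\mu_a([q_-,\infty))<2^{-k}$. This variable has mean $p\ge2^{-k+1}$ and variance at most $p^2/32$. Hence $\Pr\{\hat r_a<q_-\}\le1/8$.

The median falls outside $[q_-,q_+]$ only if more than half of the $\ell_k$ repetitions do. By Hoeffding's inequality, this has probability at most $e^{-\ell_k/8}\le1/(12Jk(k+1))$. Summing over $a$ and $k$, the probability that an inadmissible threshold is ever produced is at most $1/12$.

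2. \emph{Depth and accuracy.} Consider admissible thresholds. If $r_{o,k}\notin I$, then $z\le\Pr\{T_o>r_{o,k}\}\le2^{-k+1}$, so $k+1\le\Lambda$. The algorithm therefore stops at some $L\le\Lambda$. At that level $r_{o,L}\in I$, so $z\ge\Pr\{T_o\ge r_{o,L}\}\ge2^{-L-1}$ and $\zb\le2z$. Given the thresholds, $\hat z$ has mean $z$ and variance at most $\epsilon^2z^2/12$. It misses the required accuracy with probability at most $1/12$.

3. \emph{Cost.} Each $\hat r_a$ is a weighted quantile, which can be found in time linear in the number of atoms. The stages that begin with admissible thresholds therefore have total expected cost
\[
O\Big(c(\Lambda)\Big[\sum_{k\le\Lambda}\ell_k+\epsilon^{-2}\Big]\Big)=O\big(c(\Lambda)\,[\Lambda\log(J\Lambda)+\epsilon^{-2}]\big).
\]
By Markov's inequality, their cost exceeds twelve times this bound with probability at most $1/12$. The three failure probabilities sum to $1/4$. Theorems~\ref{thm:prog} and~\ref{thm:net} supply $c(\cdot)$. \hfill$\Box$

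\paragraph{Proof of Corollary~\ref{cor:fpras}.}
If $z>0$, then $z$ is at least the product over $i$ of the smallest positive atom of $X_i$. This bounds $\Lambda$ by a polynomial in the input length. Halt the algorithm and return $0$ if it exceeds the corresponding cost bound of Theorem~\ref{thm:main}. When $z=0$, the output is always $0$.

Every finite threshold is an attained value of some $T_a$, so it is a sum of at most $m$ input numbers. The values of $\gamma_a$ and $h$ are integers with $O(L+\log J)$ bits. All numbers that arise therefore have polynomial length. Every random draw is either from a finite rational distribution or Poisson with a rational mean, which the cost bound keeps polynomial. Such draws can be made from fair bits in polynomial time with exponentially small error in total variation. Taking the median of a constant number of repetitions absorbs this error. \hfill$\Box$

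\paragraph{Proof of Theorem~\ref{thm:hard}.}
Let $H$ be a graph on $\{1,\ldots,n\}$ whose smallest vertex cover has size $\nu$. Build a project with vertices $s$, $t$ and $u_i,v_i$ for $1\le i\le n$. For each $i$, include the arcs $(s,u_i)$, $(u_i,v_i)$ and $(v_i,t)$, with normal durations $1$, $2$ and $1$. Each of these $3n$ arcs is independently \emph{shortened} to duration $0$ with probability $p:=2^{-3n-3}$. For each edge $\{i,j\}$ of $H$ with $i<j$, add an arc $(u_i,v_j)$ of fixed duration $1$. Then $T\le2$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] for every $i$, either $(u_i,v_i)$ is shortened, or both $(s,u_i)$ and $(v_i,t)$ are;
\item[(ii)] for every edge $\{i,j\}$ with $i<j$, at least one of $(s,u_i)$ and $(v_j,t)$ is shortened.
\end{itemize}
Suppose that these hold. By (ii), the indices $i$ for which $(s,u_i)$ or $(v_i,t)$ is shortened form a vertex cover. By (i), each such index has at least two shortened arcs, and every other index has at least one. Conversely, given a cover, we can shorten the two outer arcs for each index in it and the middle arc for each other index. So the least number of shortened arcs that gives $T\le2$ is $n+\nu$, and
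\[
p^{n+\nu}\le\Pr\{T\le2\}\le2^{3n}p^{n+\nu}.
\]
An estimate within a factor of $2$ lies in $[p^{n+\nu}/2,\ 2^{3n+1}p^{n+\nu}]$. These intervals are disjoint for different $\nu$, so the estimate determines $\nu$. This would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.

Finally, give an arc of duration $d$ the length $2-d$. Every path from $s$ to $t$ has three arcs, so $\mathrm{dist}(s,t)=6-T$. Thus $\{T\le2\}=\{\mathrm{dist}(s,t)>3\}$. \hfill$\Box$

\section{Examples}

\subsection{Example 1: Delay in a line of queues}

Consider $K$ first-come first-served single-server queues in series, initially empty. Customer $j$ has service time $S_{j,k}$ at station $k$, and $A_j$ is the time between the arrivals of customers $j$ and $j+1$. All these variables are independent. Measure time from the arrival of customer $n$. The departure times satisfy
\[
D_{j,k}=S_{j,k}+\max\{D_{j-1,k},D_{j,k-1}\},\qquad D_{j,0}=-(A_j+\cdots+A_{n-1}),\qquad D_{0,k}=-\infty.
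\]
This is a program with $O(nK)$ nodes that satisfies Assumption~\ref{as:dec}, and $D_{n,K}$ is the sojourn time of customer $n$. Theorem~\ref{thm:main} estimates $z=\Pr\{D_{n,K}>b\}$ at a cost polynomial in $n$, $K$, $1/\epsilon$ and $\log(1/z)$. The algorithm does not need to know whether the delay arises from one big jump, from several, or from many small deviations.

\subsection{Example 2: Reliability with a limit on distance}

Suppose that edge $e$ works with probability $p_e$ and then has a given nonnegative length. Give a failed edge the length $\infty$. Corollary~\ref{cor:fpras} provides an FPRAS for the probability that $s$ and $t$ are joined by a working path of length at most $b$, in any directed or undirected graph. Unit lengths give hop-constrained reliability. Zero lengths give ordinary two-terminal reliability, the case treated in \cite{FFG}.

\section{Conclusion}

We have determined the approximability of both tails of the project duration and of the shortest path length in networks with independent weights. The tail that is witnessed by a single path has an FPRAS, and the opposite tail is NP-hard to approximate. The algorithms apply a block decomposition, resembling that of \cite{MJB} for one random walk, to every node of a network.

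Our bounds are theoretical. We have not optimized the exponents or run numerical experiments. The proofs rely on independence, and it would be useful to know which dependent weights can be treated in a similar way.

\appendix
\section{Proofs of Supporting Lemmas}

\paragraph{Proof of Lemma~\ref{lem:blocks}.}
Part (a) follows from \eqref{eq:g} and the first inequality in \eqref{eq:adm}.

For (b), let $k_c$ be the largest $k\in\{1,\ldots,L\}$ with $y_c>r_{c,k}$, and let $k_c=0$ if there is none. Then $g_c(y_c)\ge2^{k_c}$. If $k_c=L$ for some $c$, then
\[
p\le1\le2^{-L}\prod_{c\in C}g_c(y_c).
\]
Otherwise $y_c\le r_{c,k_c+1}$ for every $c$. The second inequality in \eqref{eq:adm} then gives
\[
\Pr\{T_c\ge y_c\}\ge2^{-k_c-2}\ge\frac1{4g_c(y_c)},
\]
so $p\le z\prod_{c\in C}4g_c(y_c)$. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:expand}.}
We use induction on $a$. The only member of $\mathcal C_a$ that contains $a$ is $\{a\}$, and its term is $\Delta_a$. So it suffices to show that the other terms add up to $R_a$.

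At an input node the only other set is $\emptyset$, whose term is $P_{U_a}=R_a$.

At a sum node, each other set is uniquely a union $C'\cup C''$ with $C'\in\mathcal C_{a'}$ and $C''\in\mathcal C_{a''}$, and every such union occurs. It lies in $\tree_a(x)$ exactly when $C'\subseteq\tree_{a'}(x)$ and $C''\subseteq\tree_{a''}(x)$. The sum therefore factors as $M_{a'}\otimes M_{a''}$.

At a max node, restrict to the set where the child $d$ wins. There $\tree_a(x)=\{a\}\cup\tree_d(x)$, so among the other sets only those in $\mathcal C_d$ contribute. By induction their terms add up to $M_d\otimes P_{U_a\setminus U_d}$ on that set. Summing over the two children gives $R_a$. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:exchange}.}
Let $B$ be the set of $w$ in the definition of $\psi_C(y)$. Let $B'$ be the set of values $y'$ of $x_{U_C}$ with $T_c(y')\ge T_c(y)$ for all $c\in C$. The scopes in $C$ are disjoint, so $P_{U_C}(B')=\prod_{c\in C}\Pr\{T_c\ge T_c(y)\}$. It is enough to prove that $T_a\in I$ on $B'\times B$.

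Fix $y'\in B'$ and $w\in B$. From the tree $\tree_a(y,w)$ remove all nodes that lie strictly below a member of $C$. We claim that $T_d(y',w)\ge T_d(y,w)$ for every remaining node $d$, and prove this from the leaves upward.
\begin{itemize}
\item For $d\in C$, this is the definition of $B'$.
\item An input node $d\notin C$ lies on a different branch from each member of $C$. Its scope is therefore disjoint from $U_C$, and its value does not change.
\item At a sum node $d\notin C$, add the inequalities for the two children.
\item At a max node $d\notin C$, let $d'$ be the child that wins at $(y,w)$. Then
\[
T_d(y',w)\ge T_{d'}(y',w)\ge T_{d'}(y,w)=T_d(y,w).
\]
\end{itemize}
Taking $d=a$ gives $T_a(y',w)\ge T_a(y,w)$. Since $T_a(y,w)\in I$, also $T_a(y',w)\in I$. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:explore}.}
(a) Let $B\in\mathcal H_\sigma$ and $F\subseteq E$. The event $B\cap\{F_\sigma=F\}$ is determined by $X_F$. On this event $\xi_\sigma=(X'_F,X_{E\setminus F})$. For fixed $F$, the latter vector has the law of $X$ and is independent of $X_F$. Hence, for every measurable $B'$,
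\[
\Pr(B,\ F_\sigma=F,\ \xi_\sigma\in B')=\Pr(B,\ F_\sigma=F)\,\Pr\{X\in B'\}.
\]
Summing over $F$ proves (a).

(b) We omit the argument $X$. First we show that if $(e,w)$ is selected when the revealed set is $F$, then
\begin{equation}\label{eq:settled}
W_F(s,w)=W_E(s,w).
\end{equation}
This is clear if $W_E(s,w)=-\infty$, or if some best path from $s$ to $w$ lies in $F$. Otherwise take a best path, and let $w'$ be the vertex from which it first traverses an edge outside $F$. Since $w'$ leads to $w$, we have $\kappa(w')\le\kappa(w)$. The selection rule then forces $\kappa(w')=\kappa(w)$ and $W_F(s,w)\ge W_F(s,w')$. The part of the path from $w'$ to $w$ stays in one component, so its weight is nonpositive by Assumption~\ref{as:cyc}. The part before $w'$ lies in $F$ and thus has weight at least $W_E(s,w)$. Hence $W_F(s,w')\ge W_E(s,w)$, which proves \eqref{eq:settled}. The equality persists as $F$ grows.

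The statement in (b) is trivial if $T_s(X)=-\infty$. Otherwise take a best path from $s$ to $t$. If it avoids $F_i$, then $u=s$ works. If not, let $e$ be its last edge in $F_i$, traversed from $w$ to $u$. When $e$ was revealed, it was selected together with $w$ or with $u$. By \eqref{eq:settled}, in the first case $W_{F_i}(s,u)\ge W_E(s,w)+X_e$, and in the second case $W_{F_i}(s,u)=W_E(s,u)$. In both cases $W_{F_i}(s,u)$ is at least the weight of the path up to $u$. The rest of the path avoids $F_i$, so it has the same weight under $\xi_i$ as under $X$. That weight is at most $T_u(\xi_i)$. Adding the two bounds proves (b). \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{ABGM} A. Amarilli, T. van Bremen, O. Gaspard and K. S. Meel. Approximating queries on probabilistic graphs. \emph{Log. Methods Comput. Sci.} 21(4), 2025.
\bibitem{ACJR} M. Arenas, L. A. Croquevielle, R. Jayaram and C. Riveros. \#NFA admits an FPRAS: efficient enumeration, counting, and uniform generation for logspace classes. \emph{J. ACM} 68(6), 2021.
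\bibitem{AB} S.-K. Au and J. L. Beck. Estimation of small failure probabilities in high dimensions by subset simulation. \emph{Probab. Eng. Mech.} 16, 2001.
\bibitem{BCP} M. O. Ball, C. J. Colbourn and J. S. Provan. Network reliability. In \emph{Handbooks in Operations Research and Management Science} 7, 1995.
\bibitem{DDGW} P. De, E. J. Dunne, J. B. Ghosh and C. E. Wells. Complexity of the discrete time-cost tradeoff problem for project networks. \emph{Oper. Res.} 45, 1997.
\bibitem{FFG} W. Feng, Y. Fu and H. Guo. Approximating two-terminal network reliability. arXiv:2608.02523, 2026.
\bibitem{FG} W. Feng and H. Guo. An FPRAS for two terminal reliability in directed acyclic graphs. In \emph{ICALP}, 2024.
\bibitem{Frank} H. Frank. Shortest paths in probabilistic graphs. \emph{Oper. Res.} 17, 1969.
\bibitem{GT} C. J. Geyer and E. A. Thompson. Annealing Markov chain Monte Carlo with applications to ancestral inference. \emph{J. Amer. Statist. Assoc.} 90, 1995.
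\bibitem{GKM} P. Gopalan, A. Klivans, R. Meka, D. \v{S}tefankovi\v{c}, S. Vempala and E. Vigoda. An FPTAS for \#Knapsack and related counting problems. In \emph{FOCS}, 2011.
\bibitem{GH} T. Gudmundsson and H. Hult. Markov chain Monte Carlo for computing rare-event probabilities for a heavy-tailed random walk. \emph{J. Appl. Probab.} 51, 2014.
\bibitem{Hag} J. N. Hagstrom. Computational complexity of PERT problems. \emph{Networks} 18, 1988.
\bibitem{Harris} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 1960.
\bibitem{JSV} M. Jerrum, A. Sinclair and E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{J. ACM} 51, 2004.
\bibitem{JLDW} R. Jin, L. Liu, B. Ding and H. Wang. Distance-constraint reachability computation in uncertain graphs. \emph{Proc. VLDB Endow.} 4, 2011.
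\bibitem{JKS} S. Juneja, R. L. Karandikar and P. Shahabuddin. Asymptotics and fast simulation for tail probabilities of maximum of sums of few random variables. \emph{ACM Trans. Model. Comput. Simul.} 17, 2007.
\bibitem{KLM} R. M. Karp, M. Luby and N. Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{J. Algorithms} 10, 1989.
\bibitem{LS} J. Li and T. Shi. A fully polynomial-time approximation scheme for approximating a sum of random variables. \emph{Oper. Res. Lett.} 42, 2014.
\bibitem{MRCF} D. G. Malcolm, J. H. Roseboom, C. E. Clark and W. Fazar. Application of a technique for research and development program evaluation. \emph{Oper. Res.} 7, 1959.
\bibitem{MdC} K. S. Meel and A. de Colnet. \#CFG and \#DNNF admit FPRAS. arXiv:2406.18224, 2024.
\bibitem{MJB} K. R. A. Murthy, S. Juneja and J. Blanchet. State-independent importance sampling for random walks with regularly varying increments. arXiv:1206.3390, 2012.
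\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio. Every decision tree has an influential variable. In \emph{FOCS}, 2005.
\bibitem{Val} L. G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.} 8, 1979.
\bibitem{VS} R. M. Van Slyke. Monte Carlo methods and the PERT problem. \emph{Oper. Res.} 11, 1963.
\end{thebibliography}

\end{document}
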